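\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{url}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{thm}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title{Simple constructions of non-intersecting Ryser hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-partite hypergraph is $r$-Ryser if its vertex cover number is at least $r-1$ times its matching number $\nu$.
A theorem stated by Bishnoi and Pepe asserts that, for every prime power $r-1\geq 3$ and every $\nu\geq 2$, some $r$-Ryser hypergraph has no two vertex disjoint intersecting $r$-Ryser subhypergraphs.
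They give details for $\nu=2$, using two constructions and four results on blocking sets.
We prove this case with one construction and a short elementary argument.
We also show that their extension to $\nu\geq 3$ is incorrect, and we prove the statement for all $\nu\leq 2\lfloor r/4\rfloor+1$.
We do not prove it for larger $\nu$, where it appears to be open.
\end{abstract}

\section{Introduction}
The vertices of an \textit{$r$-partite} hypergraph $\cH$ are divided into $r$ \textit{sides}, and each edge consists of one vertex from every side.
We write $\tau(\cH)$ for the least size of a \textit{vertex cover}, a set that meets all edges, and $\nu(\cH)$ for the \textit{matching number}, the greatest number of pairwise disjoint edges.
If $\nu(\cH)=1$, then $\cH$ is \textit{intersecting}.

Ryser's conjecture is the inequality $\tau(\cH)\leq (r-1)\nu(\cH)$ for $r$-partite $\cH$.
It is K\H{o}nig's theorem when $r=2$ and a theorem of Aharoni \cite{Aharoni} when $r=3$, while counterexamples for certain large $r$ have recently been announced \cite{OpenAI}.
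An $r$-partite hypergraph with $\tau(\cH)\geq (r-1)\nu(\cH)$ is called \textit{$r$-Ryser}.
The standard intersecting example, for $q=r-1$ a prime power, consists of the lines of the projective plane $\PG(2,q)$ that miss a fixed point $Q$. Its sides come from the lines through $Q$.

Haxell, Narins and Szab\'o \cite{HNS18} showed that a $3$-Ryser hypergraph with matching number $\nu$ always has $\nu$ vertex disjoint intersecting $3$-Ryser subhypergraphs.
By a computer search, Abu-Khazneh \cite[Ch.~5]{A16} found that this fails for $r=4$.
Bishnoi and Pepe \cite[Theorem~1.3]{BP} then stated the following theorem, with no upper bound on $\nu$.

\begin{thm}\label{thm:main}
Let $r-1\geq 3$ be a prime power and let $2\leq\nu\leq 2\lfloor r/4\rfloor+1$.
Then some $r$-partite hypergraph has matching number $\nu$, vertex cover number $(r-1)\nu$, and no two vertex disjoint intersecting $r$-Ryser subhypergraphs.
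\end{thm}

The proof in \cite{BP} is written out for $\nu=2$.
When $q$ is an odd prime it uses the Boros--F\"uredi--Kahn classification \cite{BFK89} of the smallest sets blocking the lines that meet a conic.
For other $q$ it uses a second hypergraph, three bounds of Bruen--Thas and Blokhuis on blocking sets, and a separate argument for $q=4$.
In Section~\ref{sec:first} we settle $\nu=2$ for all $q\geq3$ at once, without quoting any result.

The case $\nu\geq 3$ is left in \cite{BP} as an adaptation of the case $\nu=2$.
However, the hypergraphs proposed there do not have the required properties for any $\nu\geq3$, as we verify in the appendix.
In Section~\ref{sec:second} we prove Theorem~\ref{thm:main} in its whole range, quoting only the classical bound on affine blocking sets.
The range includes $\nu=2$ and $\nu=3$ for every admissible $r$, and each fixed $\nu$ for all admissible $r\geq 2\nu$.

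Thus we fall short of the statement in \cite{BP}, but we cover every case that its argument establishes, and many more.
In Section~\ref{sec:remarks} we show that the bound on $\nu$ cannot be removed by any construction made of $\nu$ intersecting families.

\section{First construction}\label{sec:first}
Let $q\geq 3$ be a prime power.
We view $\PG(2,q)$ as $\F_q^2$ together with a point at infinity $(m)$ for each slope $m\in\F_q$, and the common point $Q$ of the vertical lines.
For a set $C$ of points other than $Q$, let $\cL(C)$ be the set of lines that meet $C$ and miss $Q$.
The following observation is standard (see \cite{ABW16,BP} for conics).

\begin{lem}\label{lem:pencil}
If $|C|=q$, then $\tau(\cL(C))\geq q$.
\end{lem}
\begin{proof}
A cover either contains $C$ or omits some $P\in C$.
In the second case it needs a different point on each of the $q$ lines of $\cL(C)$ through $P$.
\end{proof}

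Take two disjoint copies $\pi_1,\pi_2$ of $\PG(2,q)$ and a new vertex $v$.
In $\pi_1$, let $C_1=\{(a,a^2):a\in\F_q\}$ and let $S_1$ be the set of all $q$ points $(m)$.
In $\pi_2$, let $C_2=\{(a,0):a\in\F_q\}$ and let $S_2$ be the set of the $q-1$ points $(m)$ with $m\neq0$.
The vertices of $\cH_1$ are the affine points of both planes and the elements of $W=S_1\cup S_2\cup\{v\}$.
Its edges come in two families:
\begin{itemize}
\item $\cE_1$ consists of the lines in $\cL(C_1)$ and the set $C_1\cup\{v\}$;
\item $\cE_2$ consists of the lines $y=mx+c$ of $\pi_2$ with $m\neq0$, and the sets $C_2\cup\{s\}$ with $s\in S_1$.
\end{itemize}
Each line includes its point at infinity.
Note that $\cL(C_2)$ consists of the lines in $\cE_2$ and the line $y=0$.

The family $\cE_1$, and the idea of moving one point of a line into the other plane, are taken from the first construction of \cite{BP}.
There the point is given two positions, and the classification in \cite{BFK89} is needed to show that no minimum cover of $\cE_1$ contains both.
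We give it all $q$ positions in $S_1$, which makes this step immediate.

\begin{lem}
$\cH_1$ is $(q+1)$-partite and $\nu(\cH_1)=2$.
\end{lem}
\begin{proof}
One side is $W$, and for each $a\in\F_q$ the affine points of both planes with first coordinate $a$ form another.
Two lines of the same plane meet, and every line in $\cE_i$ meets $C_i$.
So $\cE_1$ and $\cE_2$ are intersecting and $\nu(\cH_1)\leq2$.
Equality holds since $C_1\cup\{v\}$ misses every edge of $\cE_2$.
\end{proof}

\begin{lem}
$\tau(\cH_1)=2q$.
\end{lem}
\begin{proof}
The side $W$ is a cover of size $2q$.
Let $B$ be any cover, and put $B_2=B\cap\pi_2$ and $B_1=B\setminus B_2$.

Suppose that $S_1\not\subseteq B$.
Then $B_2$ meets $C_2$, so $B_i$ covers $\cL(C_i)$ for $i=1,2$.
By Lemma~\ref{lem:pencil}, both sets have size at least $q$.

Suppose that $S_1\subseteq B$.
Then $|B_1|\geq q+1$, because $S_1$ misses the edge $C_1\cup\{v\}$.
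Also $|B_2|\geq q-1$, because $B_2$ together with one point of $C_2$ covers $\cL(C_2)$.
\end{proof}

\begin{lem}
$\cH_1$ has no two vertex disjoint intersecting $(q+1)$-Ryser subhypergraphs.
\end{lem}
\begin{proof}
Suppose that $\cF_1$ and $\cF_2$ are two such subhypergraphs.
An edge of $\cE_1$ can meet an edge of $\cE_2$ only in the side $W$.
Hence, if an intersecting family has edges of both kinds, then all its edges have the same vertex in $W$, and its cover number is $1$.
Since each $\cE_i$ is intersecting, we may therefore assume that $\cF_1\subseteq\cE_1$ and $\cF_2\subseteq\cE_2$.

The $q-1$ points of $S_2$ do not cover $\cF_2$, so $\cF_2$ has an edge $C_2\cup\{(m)\}$ with $(m)\in S_1$.
Thus no edge of $\cF_1$ contains $(m)$.
Let $A=\{m/2\}$ if $q$ is odd and $A=\{0,m\}$ if $q$ is even.
In both cases $m\in A+A$ and $|A+A|=|A|<q$, so the subset
\[K=\{(a,a^2):a\notin A\}\cup\{(t):t\in A+A\}\]
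of $\pi_1$ has $q$ points, contains $(m)$ and meets $C_1$.
Every line of $\cL(C_1)$ has the form $y=(a+b)x-ab$, possibly with $a=b$.
It contains $(a,a^2)$, $(b,b^2)$ and $(a+b)$, and one of these lies in $K$.
So $K$ covers $\cE_1$, and $K\setminus\{(m)\}$ is a cover of $\cF_1$ of size $q-1$, a contradiction.
\end{proof}

This proves Theorem~\ref{thm:main} for $\nu=2$.
The sets $K$ are among the examples in \cite{BFK89}, but we did not need to know what the other minimum covers are.

\section{Second construction}\label{sec:second}
Let $q\geq3$ be a prime power and $k=\lfloor (q+1)/4\rfloor$.
We first build an intersecting hypergraph $\cG$, and then join $2k+1$ copies of it so that every two copies are linked.
For $k=1$, the hypergraph $\cG$ is essentially the one placed in the second plane in \cite[Sec.~3]{BP}.

An \textit{arc} is a set of points of which no three are collinear.
A line is \textit{external}, \textit{tangent} or \textit{secant} to an arc if it contains $0$, $1$ or $2$ of its points, respectively.
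A conic is an arc with $q+1\geq 2k+2$ points, so we can fix an arc
\[D=\{Q,P_0,P_1,\dots,P_k,R_1,\dots,R_k\}\]
in $\PG(2,q)$.
For $1\leq i\leq k$, choose a point $X_i\in QP_i\setminus D$ such that $X_iR_i$ and $X_iP_{i-1}$ are tangent to $D$.
This is possible because there are $q-1\geq 4k-2$ candidates, and only $4k-3$ secants pass through $R_i$ or $P_{i-1}$ and miss both $Q$ and $P_i$.
Put $\ell_{i-1}=X_iP_{i-1}$, and let $\ell_k$ be any tangent at $P_k$.
For $1\leq i\leq k$, put $m_i=P_iR_i$ and let $T_i$ be the point $\ell_i\cap QR_i$, which is not in $D$.

The vertices of $\cG$ are the points other than $Q$ and new vertices $v_1,\dots,v_k$.
Its edges are:
\begin{itemize}
\item the lines external to $D$;
\item the \textit{special} lines $\ell_0,\dots,\ell_k$ and $m_1,\dots,m_k$;
\item the sets $e_i=(m_i\setminus D)\cup\{v_i,T_i\}$ for $1\leq i\leq k$.
\end{itemize}
Write $Y_i=\{P_i,X_i\}$ for $1\leq i\leq k$.

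\begin{lem}\label{lem:G}
$\cG$ is $(q+1)$-partite and intersecting.
For each special line there is a set of $q-1$ points outside $D$ that meets all the other edges of $\cG$.
\end{lem}
\begin{proof}
The sides are the lines through $Q$ with $Q$ removed, where $v_i$ is added to the side of $P_i$.

Let $i\geq1$.
The only edges through $P_i$ or $R_i$ are $\ell_i$ and $m_i$, and for $j\neq i$ the point $m_i\cap m_j$ lies outside $D$.
Hence $m_i\setminus D$ meets every edge other than $\ell_i$.
As $e_i$ contains this set and meets $\ell_i$ in $T_i$, it meets every edge.
All edges other than the $e_i$ are lines missing $Q$, so $\cG$ is intersecting.

Finally, $m_i$ is the only edge through $R_i$, so the rest of that side, $QR_i\setminus D$, meets every edge other than $m_i$.
In the same way $QP_0\setminus D$ meets every edge other than $\ell_0$.
\end{proof}

To bound the covers of $\cG$ from below we use the following result.

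\begin{prop}[Jamison \cite{J77}, Brouwer--Schrijver \cite{BS78}]\label{prop:affine}
Let $m$ be a line of $\PG(2,q)$.
A set of points that misses $m$ and meets every other line has size at least $2q-1$.
\end{prop}

The next proof follows the way Blokhuis and Brouwer \cite{BB86} count tangents to a blocking set.

\begin{lem}\label{lem:arc}
Let $B$ be a set of at most $q-1$ points that meets all lines external to $D$.
Then there is $D'\subseteq D$ with $|D'|\geq2$ such that no tangent to $D'$ meets $B$.
\end{lem}
\begin{proof}
Choose a minimal $D'\subseteq D$ such that $B\cup D'$ meets every line, and let $d=|D'|$.
At least $q+1$ points are needed to meet every line, so $d\geq 2$.

Let $P\in D'$.
There are $q+2-d$ tangents to $D'$ at $P$, and by minimality one of them, say $m$, misses $B$.
Suppose that another one meets $B$.
Pick a point other than $P$ on each of the remaining $q-d$ tangents at $P$, and add these points to $B\cup(D'\setminus\{P\})$.
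The resulting set misses $m$ and meets every other line.
Its size is at most $(q-d)+(q-1)+(d-1)=2q-2$, contrary to Proposition~\ref{prop:affine}.
\end{proof}

\begin{lem}\label{lem:Gcover}
If $B$ is a cover of $\cG$ and $I=\{i:Y_i\subseteq B\}$, then $|B|\geq q+|I|$.
\end{lem}
\begin{proof}
Suppose not.
Delete $P_i$ from $B$ for each $i\in I$, and replace each $v_j\in B$ by $T_j$.
This gives a set $B'$ of at most $q-1$ points that meets all edges, except possibly $\ell_i$ and $m_i$ with $i\in I$.
Apply Lemma~\ref{lem:arc} to $B'$, so that no line meeting $B'$ has exactly one point in $D'$.

The line $\ell_0$ shows that $P_0\notin D'$.
Let $1\leq i\leq k$.
If $i\notin I$, then $\ell_i$ shows that $P_i\notin D'$, and then $m_i$ shows that $R_i\notin D'$.
If $i\in I$, then $X_i\in B'$, so the tangent $X_iR_i$ shows that $R_i\notin D'$.
Moreover $B'$ meets $e_i$, and hence $\ell_i$ or $m_i$, so $P_i\notin D'$.
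Thus $D'\subseteq\{Q\}$, which contradicts $|D'|\geq 2$.
\end{proof}

We can now define $\cH_2$.
Let $n=2k+1$ and take disjoint copies $\cG^a$ of $\cG$ for $a\in\mathbb{Z}_n$, using the superscript $a$ for the objects of $\cG^a$.
For all $a$ and all $1\leq i\leq k$, delete the vertex $R_i^a$ and replace the only edge through it, $m_i^a$, by the two edges
\[(m_i^a\setminus\{R_i^a\})\cup\{y\},\qquad y\in Y_i^{a+i}.\]
Let $\cE_a$ be the family obtained in this way from $\cG^a$, and let $\cH_2$ be the union of these $n$ families.

\begin{lem}\label{lem:partite}
$\cH_2$ is $(q+1)$-partite, and each $\cE_a$ is intersecting with $\tau(\cE_a)\leq q$.
\end{lem}
\begin{proof}
Number the sides of $\cG^a$ by $0,\dots,q$ so that, for $1\leq i\leq k$, the sides of $P_i^a$ and $R_i^a$ get the residues modulo $n$ of $2a-i$ and $2a+i$, respectively.
This can be done since these $2k$ residues are distinct and $n\leq q+1$.
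Then $R_i^a$ and $Y_i^{a+i}$ lie in sides with the same number, so merging the sides with equal numbers gives the sides of $\cH_2$.
The family $\cE_a$ is intersecting because no two edges of $\cG$ meet in a point $R_i$.
It is covered by the side of $\cG^a$ containing $P_0^a$, which has $q$ vertices.
\end{proof}

\begin{lem}\label{lem:cover}
$\tau(\cH_2)=nq$.
\end{lem}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:partite}.
Let $B$ be a cover, let $B_a$ be its part in $\cG^a$, and put
\[I_a=\{i:Y_i^a\subseteq B\},\qquad J_a=\{i:Y_i^{a+i}\subseteq B\}.\]
If $i\notin J_a$, then $B_a$ meets $m_i^a$.
So $B_a\cup\{R_i^a:i\in J_a\}$ covers $\cG^a$, and Lemma~\ref{lem:Gcover} gives $|B_a|+|J_a|\geq q+|I_a|$.
Since $\sum_a|I_a|=\sum_a|J_a|$, summing over $a$ gives $|B|\geq nq$.
\end{proof}

\begin{lem}\label{lem:disjoint}
$\cH_2$ has no two vertex disjoint intersecting $(q+1)$-Ryser subhypergraphs.
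\end{lem}
\begin{proof}
Any two distinct elements of $\mathbb{Z}_n$ can be written in exactly one way as $a$ and $a+i$ with $1\leq i\leq k$.
An edge of $\cE_a$ can meet an edge of $\cE_{a+i}$ only in $Y_i^{a+i}$, which lies in a single side.

Let $\cF$ be an intersecting subhypergraph with $\tau(\cF)\geq q$.
If $\cF$ has edges in two different families, then by the above all its edges in these two families share a vertex.
This applies to every two families that $\cF$ uses, so we would get $\tau(\cF)\leq n-1=2k<q$.
Hence $\cF\subseteq\cE_a$ for some $a$.

None of the sets of size $q-1$ in Lemma~\ref{lem:G} covers $\cF$.
So $\cF$ contains $\ell_0^a,\dots,\ell_k^a$ and, for each $i$, one of the two edges that replaced $m_i^a$.
Since $P_i\in\ell_i$ and $X_i\in\ell_{i-1}$, it follows that $\cF$ uses both vertices of $Y_i^a$ and at least one vertex of $Y_i^{a+i}$, for all $1\leq i\leq k$.

Therefore two such subhypergraphs in $\cE_a$ and $\cE_{a+i}$ share a vertex of $Y_i^{a+i}$.
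Two in the same family $\cE_a$ share a vertex because $\cE_a$ is intersecting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=r-1$, so that $\nu\leq n$, and let $\cH$ be the union of any $\nu$ of the families $\cE_a$.
These families are intersecting and their edges $\ell_0^a$ are pairwise disjoint, so $\nu(\cH)=\nu$.
Lemmas~\ref{lem:partite} and~\ref{lem:cover} give $\nu q\geq\tau(\cH)\geq nq-(n-\nu)q=\nu q$.
The last property is inherited from $\cH_2$ by Lemma~\ref{lem:disjoint}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Let $r-1\geq3$ be a prime power and $n=2\lfloor r/4\rfloor+1$.
For any $\nu\geq2$, a disjoint union of $\lceil\nu/n\rceil$ hypergraphs from the last proof (one of which may be a single family $\cE_a$) can be chosen to have matching number $\nu$ and cover number $(r-1)\nu$.
It has at most $\lceil\nu/n\rceil<\nu$ pairwise vertex disjoint intersecting $r$-Ryser subhypergraphs.
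So the analogue of the theorem of Haxell, Narins and Szab\'o fails for all these $r$ and every $\nu\geq2$.

Our hypergraphs, like those of \cite{BP}, are unions of $\nu$ intersecting families.
For such hypergraphs, some bound on $\nu$ in Theorem~\ref{thm:main} is unavoidable.

\begin{prop}\label{prop:bound}
Let $\cH$ be an $r$-partite hypergraph that is a union of $\nu$ intersecting families, with $\tau(\cH)\geq(r-1)\nu$.
If $\nu>r\binom{2r-2}{r}$, then $\cH$ has two vertex disjoint intersecting $r$-Ryser subhypergraphs.
\end{prop}
\begin{proof}
One of the families has cover number at least $r-1$.
Let $\cF$ be a minimal subfamily of it with this property, and let $U$ be the union of the edges of $\cF$.
Bollob\'as \cite{B65} proved that an $r$-uniform hypergraph with cover number $t+1$, in which deleting any edge lowers the cover number, has at most $\binom{r+t}{r}$ edges.
Hence $|U|\leq r\binom{2r-2}{r}<\nu$.
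If in each of the $\nu$ families the edges missing $U$ could be covered by $r-2$ vertices, then $\tau(\cH)\leq|U|+(r-2)\nu<(r-1)\nu$.
So in some family these edges form an intersecting $r$-Ryser hypergraph, and it is vertex disjoint from $\cF$.
\end{proof}

The unrestricted statement of \cite{BP} would therefore need hypergraphs of a different kind.

\medskip
\noindent
\textbf{Problem 1}: {\em Given $r\geq4$, are there $r$-Ryser hypergraphs of arbitrarily large matching number with no two vertex disjoint intersecting $r$-Ryser subhypergraphs?}

\appendix
\section{The hypergraphs of Bishnoi and Pepe for $\nu\geq3$}
We use the notation and numbering of the arXiv version of \cite{BP}.
The hypergraphs $\cH$ in Theorems~2.6 and~3.8 of that paper are built on planes $\pi_1,\dots,\pi_\nu$ of order $q$ that share one point $P$, and their edges fall into $\nu$ intersecting families.

The first family is defined from a line $\ell$ of $\pi_1$ through $P$, and all its edges meet $\ell$.
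It contains $\cL(\ell\setminus\{P\})$, which by Lemma~\ref{lem:pencil} is an intersecting $(q+1)$-Ryser hypergraph inside $\pi_1$.
For $i\geq2$, the edges of the $i$-th family lie in $\pi_i\cup\{v_i\}$, so those that miss $P$ are disjoint from $\pi_1$.
If $\cH$ has no two vertex disjoint intersecting $(q+1)$-Ryser subhypergraphs, then these edges have a cover $B_i$ of size at most $q-1$.
But then $\ell\cup B_2\cup\dots\cup B_\nu$ covers $\cH$, and
\[\tau(\cH)\leq(q+1)+(\nu-1)(q-1)=\nu q-(\nu-2).\]
For $\nu\geq3$ this is less than $\nu q$, so the two properties claimed for $\cH$ cannot both hold.

The sets $B_i$ can be written down.
In the first construction, $B_i$ is the conic $\mathcal{C}_i$ without the two points whose tangents pass through $P$.
In the second, it is the line $Q_iT_3^{(i)}$ without $Q_i$ and $T_3^{(i)}$, provided that $PT_3^{(i)}$ is the only edge through $T_3^{(i)}$, as the proof of \cite[Lemma~3.7]{BP} assumes.
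The case $\nu=2$ is not affected by this argument.

\end{document}
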